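\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\newcommand{\odd}{\xrightarrow{\text{odd}}}
\newcommand{\M}{\mathcal{M}}
\newenvironment{claimproof}{\trivlist\item[\hskip\labelsep\textit{Proof of the claim}.]\ignorespaces}{\hfill$\vartriangleleft$\endtrivlist}

\title{Homomorphism counting without odd clique minors\\ is not isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Lov\'asz, a graph is determined up to isomorphism by its homomorphism counts from all graphs. Counts from a proper immersion-closed class do not suffice, and a proof of Roberson's conjecture that counts from a proper minor-closed class do not suffice has recently been announced. This leaves open where the boundary lies.

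We show that it is governed by odd minors. Every class whose counts determine all graphs has arbitrarily large odd clique minors. The converse holds for every class closed under taking subgraphs and doubling vertices of degree two, so these classes are completely classified.

The necessity comes from a structural description of oddomorphisms. We define a $K_t$-web, a subgraph that is at once an odd $K_t$-minor and a totally odd strong $K_t$-immersion. Every $K_t$-web has an oddomorphism to $K_t$, and we prove that every graph with an oddomorphism to a large enough clique contains a $K_t$-web. This identifies exactly the subgraph-closed classes that fail to distinguish some Cai--F\"urer--Immerman pair. We also prove the conjecture of Jim\'enez, Moore, Quiroz and Yoo that an oddomorphism to a clique of order linear in $t$ forces a $K_t$-immersion.
\end{abstract}

\section{Introduction}

Many relaxations of graph isomorphism come from counting homomorphisms. Write $\hom(K,G)$ for the number of homomorphisms from $K$ to $G$. For a graph class $\M$, write $G=_\M H$ if $\hom(K,G)=\hom(K,H)$ for every $K\in\M$. When $\M$ consists of all graphs, $=_\M$ is isomorphism \cite{Lovasz}. Graphs of treewidth at most $k$ give the $k$-dimensional Weisfeiler--Leman test \cite{Dvorak}, and planar graphs give quantum isomorphism \cite{MR}. The first question to ask about a class is whether $=_\M$ is a relaxation at all.

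Table~\ref{tab} collects some answers. Roberson \cite{Roberson} conjectured that $=_\M$ differs from isomorphism for every proper minor-closed class. Neuen and Seppelt \cite{NS} proved this for vortex-free classes, and a working paper of Kristj\'ansson, Moore, Neuen, Roberson, Seppelt and Young \cite{Weak} settles the general case.\footnote{We know \cite{Weak} only through the account in \cite{Certik}, and we use nothing from it. The stronger conjecture that distinct minor-closed, union-closed classes give distinct relations is false, as is its immersion analogue \cite{Krist}.} Jim\'enez, Moore, Quiroz and Yoo \cite{JMQY} proved the analogue for immersions, and asked for the right generality in which such results hold. Excluding a topological minor is too weak an assumption \cite{NS}. Sparsity is not needed either, since bipartite graphs cannot tell $2K_3$ from $C_6$.

\begin{table}[h]
\centering
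\begin{tabular}{|l|c|l|}
\hline
\textbf{Graph class $\M$} & \textbf{Is $=_\M$ isomorphism?} & \textbf{Source}\\ \hline
$2$-degenerate & yes & \cite{Dvorak}\\ \hline
No $K_5$ topological minor & yes & \cite{NS}\\ \hline
Bounded degree & no & \cite{Roberson}\\ \hline
No $K_t$-immersion & no & \cite{JMQY}\\ \hline
No $K_t$-minor & no & \cite{Weak}\\ \hline
No odd $K_t$-minor & no & Theorem~\ref{thm:noweb}\\ \hline
No totally odd strong $K_t$-immersion & no & Theorem~\ref{thm:noweb}\\ \hline
\end{tabular}
\caption{Classes whose homomorphism counts do or do not determine all graphs.}
\label{tab}
\end{table}

Our main result is a characterization. A \underline{$K_t$-model} consists of $t$ disjoint trees and one \underline{joining edge} between each two of them. The vertex sets of the trees are its \underline{branch sets}. A graph has an \underline{odd $K_t$-minor} if it has a $K_t$-model whose vertices can be $2$-coloured so that tree edges are bichromatic and joining edges are monochromatic. To \underline{double} a vertex of degree two is to add a new vertex with the same two neighbours.

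\begin{theorem}\label{thm:main}
Let $\M$ be a graph class closed under taking subgraphs and doubling vertices of degree two. Then $=_\M$ is isomorphism if and only if for every $t$ some graph in $\M$ has an odd $K_t$-minor.
\end{theorem}

The hypothesis holds for $d$-degenerate graphs ($d\ge2$), for $H$-colourable graphs, and for the graphs that exclude $K_t$ ($t\geq4$) as a minor, an odd minor or a topological minor. There are $2$-degenerate subcubic graphs with arbitrarily large odd clique minors. So Theorem~\ref{thm:main} contains both positive entries of Table~\ref{tab} as well as Roberson's conjecture. It also carries that conjecture to dense classes, as no bipartite graph has an odd $K_3$-minor.

The ``only if'' direction needs no closure assumption, and we prove it in a stronger form that covers immersions too. Recall that a \underline{$K_t$-immersion} consists of $t$ branch vertices joined pairwise by edge-disjoint paths. It is \underline{strong} if no branch vertex is internal to one of the paths, and \underline{totally odd} if all the paths have odd length.

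\begin{definition}
A \underline{hub} with centre $c$ is a family of paths starting at $c$, its \underline{spokes}, such that any vertex on two spokes is at even distance from $c$ along both. A \underline{$K_t$-web} is the union of
\begin{enumerate}
\item $t$ pairwise vertex-disjoint hubs $(P_{ij}:j\ne i)$, for $1\le i\le t$, all of whose spokes have even (possibly zero) length, and
\item for all $i<j$, an edge between the last vertices of $P_{ij}$ and $P_{ji}$.
\end{enumerate}
\end{definition}

A $K_t$-web is both an odd $K_t$-minor and a totally odd strong $K_t$-immersion (Lemma~\ref{lem:web}). Hence the next theorem implies every negative entry of Table~\ref{tab}.

\begin{theorem}\label{thm:noweb}
For every $t$ there are non-isomorphic graphs $G$ and $H$ such that $\hom(K,G)=\hom(K,H)$ for every graph $K$ containing no $K_t$-web.
\end{theorem}

As in \cite{JMQY}, the work is in a colouring problem posed by Roberson \cite{Roberson}.

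\begin{definition}
Let $f$ be a proper $n$-colouring of $G$. A vertex is \underline{odd} (\underline{even}) if it has an odd (even) number of neighbours in every colour class but its own. We call $f$ an \underline{oddomorphism}, and write $G\odd K_n$, if all vertices are odd or even and the number of odd vertices of each colour is odd.
\end{definition}

Every $K_t$-web has an oddomorphism to $K_t$. Up to the value of the parameter, there are no other examples.

\begin{theorem}\label{thm:web}
For every $t$ there is an $n$ such that every graph $G$ with $G\odd K_n$ contains a $K_t$-web.
\end{theorem}

With a $K_t$-immersion in place of the web this is proved in \cite{JMQY}, and with a $K_t$-minor it is the theorem of \cite{Weak}. Oddomorphisms describe which graphs distinguish the pair $\Gamma_0,\Gamma_1$ of Cai--F\"urer--Immerman (CFI) graphs \cite{CFI,Roberson} built on a connected graph $\Gamma$ with at least one edge. We therefore obtain the exact reach of that construction.

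\begin{corollary}\label{cor:cfi}
A subgraph-closed class distinguishes every CFI pair if and only if it contains a $K_t$-web for every $t$.
\end{corollary}

Without closure under doubling, we do not know whether large webs suffice to distinguish \emph{all} non-isomorphic graphs. We expect at least the following.

\begin{conjecture}
If $\M$ is closed under topological minors and contains a $K_t$-web for every $t$, then $=_\M$ is isomorphism.
\end{conjecture}

Our value of $n$ in Theorem~\ref{thm:web} is very large. For ordinary immersions, $n=\binom t2(7t+7)$ is shown to suffice in \cite{JMQY}, where a linear bound is conjectured. We confirm this by a separate argument.

\begin{theorem}\label{thm:linear}
If $G\odd K_{800(t+1)}$, then $G$ contains a $K_t$-immersion.
\end{theorem}

Section~\ref{sec:prelims} states the results we quote and proves two easy lemmas. Theorems~\ref{thm:web} and~\ref{thm:linear} are proved in Sections~\ref{sec:web} and~\ref{sec:linear}, and the statements on homomorphism counts in Section~\ref{sec:hom}. We end the introduction with an outline of the two oddomorphism proofs.

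An oddomorphism assigns a parity to every vertex set with few neighbours. For Theorem~\ref{thm:web}, we first find a highly connected set $X$ where this parity is concentrated, and show that large hubs reach $X$ however few vertices are deleted. If no large clique minor is attached to $X$, then the structure theorem of Robertson and Seymour nearly embeds the graph in a surface. We exclude this by restricting the colour pairs to a graph of large girth and applying Euler's formula. Odd cycles on three colours then let us choose the parity of paths through the clique minor. Finally we confine $t$ hubs behind small separators and link them through the minor.

For Theorem~\ref{thm:linear}, we split off edges until every monochromatic set has a large boundary. We then group vertices into sets with many edge-disjoint spanning trees, and use the trees to immerse a dense simple graph.

\section{Preliminaries}\label{sec:prelims}

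\subsection{Notation and four known results}

Graphs are finite and simple unless called multigraphs. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, and let $N[A]=A\cup N(A)$. Textbook results that we use by name can be found in \cite{Diestel}.

\begin{theorem}[Theorem 1.2, \cite{Cygan}]\label{thm:unbreakable}
For every $k\ge1$, every graph has a rooted tree decomposition in which adjacent bags share at most $k$ vertices and every bag $\beta$ has the following property. If $1\le j\le k$ and $|N(A)|\le j$, then $|\beta\cap N[A]|\le j$ or $|\beta\setminus A|\le j$.
\end{theorem}

A \underline{separation} of $G$ is a pair $(A,B)$ of edge-disjoint subgraphs with union $G$, and its order is $|V(A\cap B)|$. A \underline{tangle} of order $\theta$ is a set $\mathcal T$ of separations of order less than $\theta$ that contains $(A,B)$ or $(B,A)$ for each such separation, such that no first side $A$ is spanning and no three first sides have union $G$. It \underline{controls} a $K_s$-model if no $(A,B)\in\mathcal T$ of order less than $s$ has a branch set inside $A$. The next statement is \cite[(3.1)]{RS16}, with vortices decomposed as in \cite[(8.1)]{RS9}.

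\begin{theorem}[\cite{RS9,RS16}]\label{thm:structure}
For every $s$ there are $\zeta,\kappa,\rho,\gamma$ and $\theta>\zeta+2\rho+3$ as follows. Let $\mathcal T$ be a tangle of order at least $\theta$ in $G$ that controls no $K_s$-model. Then for some $Z\subseteq V(G)$ with $|Z|\le\zeta$, the graph $G-Z$ is a union of edge-disjoint subgraphs $S$, each with a cyclically ordered set $\Omega_S\subseteq V(S)$, such that:
\begin{enumerate}
\item A vertex of $V(S)\setminus\Omega_S$ lies in none of the other subgraphs.
\item There is a surface of Euler genus at most $\gamma$ with closed discs $\Delta_S$ whose interiors are disjoint, and the vertices of $\bigcup_S\Omega_S$ can be placed at distinct points so that each $\Omega_S$ lies on the boundary of $\Delta_S$ in its cyclic order.
\item At most $\kappa$ of the subgraphs have $|\Omega_S|>3$. Each of these, with $\Omega_S=(v_1,\dots,v_m)$, has a path decomposition $(V_1,\dots,V_m)$ with $v_j\in V_j$ and $|V_j\cap V_{j+1}|\le\rho$.
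\item No $S$ contains $B-Z$ for a separation $(A,B)\in\mathcal T$ of order at most $\zeta+2\rho+3$ with $Z\subseteq V(A\cap B)$.
\end{enumerate}
\end{theorem}

Suppose that some edges of a multigraph are declared \underline{negative}. A path or cycle is negative if it has an odd number of negative edges. The next theorem is proved in \cite{GGRSV} when all edges are negative, and the general case follows by subdividing the other edges once.

\begin{theorem}[\cite{GGRSV}]\label{thm:oddpaths}
For every vertex set $R$ and every $\ell\ge1$, either there are $\ell$ disjoint negative paths with both ends in $R$, or some set of at most $2\ell-2$ vertices meets all such paths.
\end{theorem}

By passing to subpaths we may assume that the $\ell$ paths have no internal vertex in $R$. We also use that in a $2$-connected multigraph with a negative cycle, any two vertices are joined by both a negative and a non-negative path. To see this, link them to the cycle by two disjoint paths.

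\begin{theorem}[\cite{GLW}]\label{thm:GLW}
A simple graph of minimum degree at least $7t+7$ contains a $K_t$-immersion.
\end{theorem}

\subsection{Preliminaries about webs and parity}

\begin{lemma}\label{lem:web}
A $K_t$-web has an odd $K_t$-minor, a totally odd strong $K_t$-immersion, and an oddomorphism to $K_t$.
\end{lemma}

\begin{proof}
Let $c_i$ be the centre of the $i$th hub. Each vertex of this hub has a well-defined parity of distance from $c_i$ along the spokes. These parities, with a spanning tree of each hub, give the odd minor.

Let $R_{ij}$ be the odd $(c_i,c_j)$-path formed by $P_{ij}$, $P_{ji}$ and the edge between their ends. Every edge of a spoke has an end at odd distance, and that end is on no other spoke. So the paths $R_{ij}$ are edge-disjoint and give the immersion.

Colour the vertices of $P_{ij}$ alternately $i$ and $j$, starting with $i$. The edges with colours $\{i,j\}$ are exactly those of $R_{ij}$. Hence the centres are odd and all other vertices are even.
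\end{proof}

Now let $f:G\odd K_n$ with $n$ even, and let $C_1,\dots,C_n$ be the colour classes. Let $G'$ be the bipartite spanning subgraph formed by the edges between a colour at most $n/2$ and a colour greater than $n/2$. We write $N'(A)\subseteq N(A)$ for the neighbourhood of $A$ in $G'$. Let $Q(A)$ be the set of colours $i$ such that $A\cap C_i$ contains an odd number of odd vertices. The \underline{parity} $\pi(A)\in\mathbb F_2$ is $1$ if $|Q(A)|>n/2$, and $0$ otherwise.

\begin{lemma}\label{lem:parity}
If $|N'(A)|<n/2$ and the colour $i$ does not appear on $N'(A)$, then $\pi(A)$ is the number of odd vertices in $A\cap C_i$ modulo $2$.
\end{lemma}

\begin{proof}
Let $i\le n/2<j$ be colours not appearing on $N'(A)$. Counting the edges between $A\cap C_i$ and $A\cap C_j$ from both sides shows that $i\in Q(A)$ if and only if $j\in Q(A)$. More than $n/2$ colours are missing from $N'(A)$, including some from each half, and $Q(A)$ contains all or none of them.
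\end{proof}

We refer to an application of Lemma~\ref{lem:parity} as \underline{counting in colour $i$}.

\section{Large oddomorphism implies large web}\label{sec:web}

This section proves Theorem~\ref{thm:web}. Let $t\ge2$, $r=8t^33^t$ and $s=30r$. Take $\zeta,\kappa,\rho,\gamma,\theta$ from Theorem~\ref{thm:structure}, and put $k=\max\{s,\theta\}$ and $w=3\rho+2$. Let $n$ be even with $n>4k^2$ and $n\ge n_0+\zeta+k$, where $n_0=n_0(\gamma,\kappa,w)$ comes from Lemma~\ref{lem:picture} below. Fix $f:G\odd K_n$.

\subsection{Locating the parity}

Take a tree decomposition as in Theorem~\ref{thm:unbreakable}, with bags $\beta_y$. Let $D_y$ be the set of vertices that occur only in the bags of $y$ and its descendants. Then $N(D_y)$ has at most $k$ vertices, and they lie both in $\beta_y$ and in the bag of the parent of $y$. The root has $\pi(D_y)=\pi(V(G))=1$. Choose a node $x$ as far from the root as possible with $\pi(D_x)=1$, and put
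\[X=\beta_x,\qquad D=D_x.\]
A set $A$ is \underline{small} if $|N(A)|\le k$ and $|X\cap N[A]|\le k$. If $|N(A)|\le k$ and $A$ is not small, then $|X\setminus A|\le k$, so $V(G)\setminus N[A]$ is small.

We claim that for every node $y$,
\begin{equation}\label{eq:children}
\pi(A\cap D_y)=\sum_{z\text{ child of }y}\pi(A\cap D_z)\qquad\text{whenever } |N'(A)|+|A\cap\beta_y|<n/2.
\end{equation}
Indeed, all these sets have their $G'$-neighbours in $N'(A)\cup(A\cap\beta_y)$, and the sets $D_z$ partition $D_y\setminus\beta_y$. So we may count in a colour missing from $N'(A)\cup(A\cap\beta_y)$. Taking $A=V(G)$ and $y=x$ shows that $|X|\ge n/2>3k$.

\begin{lemma}\label{lem:small}
Every small set $A$ satisfies $\pi(A\cap D)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:children}, it suffices to show that $\pi(A\cap D_y)=0$ for every proper descendant $y$ of $x$ and every set $A$ with $|N(A)|\le k$. We use induction from the leaves. Let $A^*=V(G)\setminus N[A]$. One of $A,A^*$ has at most $k$ vertices in $\beta_y$, and its intersection with $D_y$ has parity $0$ by \eqref{eq:children} and induction. Counting in a colour missing from $N(A)\cup N(D_y)$ gives $\pi(A\cap D_y)+\pi(A^*\cap D_y)=\pi(D_y)=0$. So both parities vanish.
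\end{proof}

\begin{lemma}\label{lem:hub}
For every $Z\subseteq V(G)$ with $|Z|<k$, the graph $G-Z$ has a hub with $k-|Z|$ spokes that end at distinct vertices of $X$.
\end{lemma}

\begin{proof}
Suppose not, and fix a colour $i$ missing from $Z$. For $A\subseteq V(G)\setminus Z$ write $\partial A=N'(A)\setminus Z$. Call $A$ \underline{admissible} if $\partial A\cap C_i=\emptyset$ and $|\partial A|+|A\cap X|<k-|Z|$.

Since $G'$ is bipartite, paths of $G'-Z$ that start at $c\in C_i$ and meet only in $C_i$ form a hub. Apply the max-flow min-cut theorem in $G'-Z$ with source $c$, with capacity one on the vertices outside $C_i$, and with an arc of capacity one from each vertex of $X\setminus Z$ to a sink. It shows that every $c\in C_i$ lies in an admissible set.

Let $\mathcal A$ be a family of admissible sets that covers $C_i$ and has minimum total size. For distinct $A,B\in\mathcal A$, put $A^-=A\setminus(B\cup\partial B)$ and $B^-=B\setminus(A\cup\partial A)$. Then $\partial A^-\subseteq(\partial A\setminus B)\cup(\partial B\cap A)$, and symmetrically. So $|\partial A^-|+|\partial B^-|\le|\partial A|+|\partial B|$, and one of the two sets, say $A^-$, is admissible. Replacing $A$ by $A^-$ keeps $C_i$ covered, so $A^-=A$. Thus the members of $\mathcal A$ are disjoint.

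\begin{claim*}
If $|N(Y)|\le k$, then $\pi(Y)=\sum_{A\in\mathcal A}\pi(A\cap Y)$.
\end{claim*}

\begin{claimproof}
Let $\mathcal A_1$ consist of the at most $k$ members that meet $N(Y)$, let $U$ be their union, and let $Y^-=Y\setminus(U\cup N'(U))$. The set $N(Y)\cup\bigcup_{A\in\mathcal A_1}N'(A)$ has at most $k+k^2<n/2$ vertices. Counting in a colour missing from it gives
\[\pi(Y)=\pi(Y^-)+\sum_{A\in\mathcal A_1}\pi(A\cap Y).\]
The colour $i$ is missing from $N'(Y^-)\subseteq(N(Y)\setminus U)\cup N'(U)$. For $A\notin\mathcal A_1$, it is also missing from $N'(A\cap Y)\subseteq N'(A)$. Counting in colour $i$ gives $\pi(Y^-)=\sum_{A\notin\mathcal A_1}\pi(A\cap Y)$.
\end{claimproof}

Every admissible set satisfies the condition of \eqref{eq:children} at $x$. Summing over the children $z$ of $x$, we reach the contradiction
\[1=\pi(D)=\sum_{A\in\mathcal A}\pi(A\cap D)=\sum_z\sum_{A\in\mathcal A}\pi(A\cap D_z)=\sum_z\pi(D_z)=0.\qedhere\]
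\end{proof}

\subsection{Pictures in a surface}

For a connected graph $\Gamma$, we treat subsets of $V(\Gamma)$ and of $E(\Gamma)$ as vectors over $\mathbb F_2$. The \underline{cut} $\delta(U)$ is the set of edges with exactly one end in $U$. An edge set is \underline{$m$-narrow} if at most $m$ vertices suffice to cover it. The following notion is modelled on the pictures used for solution groups \cite{Slofstra}. Its special vertices will stand for vortices.

\begin{definition}
A \underline{picture} over $\Gamma$ is a multigraph, with loops allowed, drawn without crossings in a closed surface, whose edges are labelled by edges of $\Gamma$. Let $\lambda(v)$ be the sum of the labels on the half-edges at $v$. Each vertex is of one of two kinds.
\begin{enumerate}
\item An \underline{ordinary} vertex $v$ has a colour $b\in V(\Gamma)$, all labels at $v$ are incident with $b$, and $\lambda(v)\in\{0,\delta(b)\}$. It is \underline{odd} if $\lambda(v)=\delta(b)$.
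\item A \underline{special} vertex $v$ has $\lambda(v)=0$ and a marked corner. When the labels are read around $v$ from that corner, every initial sum is $w$-narrow.
\end{enumerate}
The picture is \underline{odd} if every colour is carried by an odd number of odd vertices.
\end{definition}

\begin{lemma}\label{lem:picture}
There is $n_0=n_0(\gamma,\kappa,w)$ such that no odd picture over a complete graph of order at least $n_0$ has at most $\kappa$ special vertices and lies in a surface of Euler genus at most $\gamma$.
\end{lemma}

\begin{proof}
By the theorems of Erd\H os and Mader, there is a bipartite $(8w+2)$-connected graph $\Gamma$ of girth at least $2w+\gamma+8$. Its connectivity gives
\begin{equation}\label{eq:narrow}
\text{if $\delta(U)$ is $m$-narrow and $m\le3w$, then $|U|\le m$ or $|V(\Gamma)\setminus U|\le m$.}
\end{equation}

A \underline{potential} of a picture assigns to each face an edge set modulo cuts. We require that the values on the two sides of an edge differ by its label, and that the value at each marked corner is $0$.

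The sum of $\lambda(v)$ over a component of a picture is $0$. So either all colours or none occur an odd number of times on its odd vertices, and an odd picture has an odd component. To \underline{tidy} an odd picture is to keep one odd component and glue a disc into each of its facial walks. This preserves the cyclic orders and does not increase the Euler genus. It also preserves a potential, because each facial walk runs along a single old face.

Suppose now that the lemma fails, and tidy the given picture over the complete graph. Summing the labels crossed by a closed walk of the dual graph defines a linear map from the cycle space of the dual to edge sets modulo cuts. This map vanishes on the walk around each vertex, so its image is spanned by at most $\gamma$ edge sets. Fix a base face, and record also the sum along one dual path from it to each marked corner. We have listed at most $\gamma+\kappa$ edge sets.

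If $n_0$ is large, Ramsey's theorem gives a copy of $\Gamma$ in the complete graph on which each listed set restricts to $\emptyset$ or $E(\Gamma)$. Both are cuts of the bipartite graph $\Gamma$. Hence sums along dual paths from the base face, restricted to $\Gamma$, are well defined modulo cuts and vanish at the marked corners. Delete the edges with labels outside $\Gamma$ and the ordinary vertices with colours outside $\Gamma$. What remains is an odd picture over $\Gamma$ with a potential.

Among the tidy odd pictures over $\Gamma$ that have a potential and Euler genus at most $\gamma$, choose one with the fewest edges, and then with the most faces. Call a face \underline{low} if its potential has a $w$-narrow representative, and \underline{high} otherwise. All faces at special vertices are low.

\begin{claim*}
There is no high face.
\end{claim*}

\begin{claimproof}
Let $\phi$ be a high face, so that all its corners are at ordinary vertices. Suppose that two of its corners have the same colour $b$, and join them by an arc in $\phi$. If they are at different vertices, contract the arc. If they are at the same vertex, cut the surface along the resulting closed curve, and contract each of the one or two new boundary circles to a point.

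In both cases $\phi$ splits into two faces, which inherit its potential, and no component has larger Euler genus than before. Give the new vertices colour $b$. The potential shows that the label sum at each of them is a cut. This cut is contained in $\delta(b)$, so it is $0$ or $\delta(b)$. The total label sum at the vertices of colour $b$ has not changed, so the picture is still odd. If it is connected, it has more faces than before, and otherwise an odd component has fewer edges. Thus the corners of $\phi$ have distinct colours.

If $\phi$ is bounded by a loop, delete the loop. If it is bounded by two edges, then these have the same label, so the faces beyond them have the same potential; delete both edges. In either case, give the merged face the potential from beyond $\phi$, and tidy. This contradicts minimality. Therefore the labels around $\phi$ form a cycle of $\Gamma$.

Let $p$ represent the potential of $\phi$. The faces across its edges have the potentials $p+e$, where $e$ ranges over this cycle. No cut of $\Gamma$ has one or two edges, so these faces are distinct from each other and from $\phi$.

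For each $e$ that leads to a low face, choose a set $Z_e$ of at most $w$ vertices such that $p+e$ restricts to a cut of $\Gamma-Z_e$. The set $Z_e$ contains no end of $e$, because $\phi$ is high. If $e'$ is another such label, then $e+e'$ restricts to a cut of the $3$-connected graph $\Gamma-Z_e-Z_{e'}$. This cut must be empty, so $Z_e$ contains an end of $e'$. As $Z_e$ meets at most $2w$ edges of the cycle, $\phi$ has at most $2w+1$ low neighbours.

The high faces therefore induce a simple subgraph of the dual with minimum degree at least $\gamma+7$. Euler's formula rules this out.
\end{claimproof}

Choose a $w$-narrow representative $p_\phi$ for the potential of each face $\phi$. For an edge $\varepsilon$ with label $e$ between faces $\phi$ and $\phi'$, use \eqref{eq:narrow} to write $p_\phi+p_{\phi'}+e=\delta(U_\varepsilon)$ with $|U_\varepsilon|\le2w+1$.

Let $\varepsilon_1,\dots,\varepsilon_d$ be the half-edges around a vertex $v$, read from the marked corner if $v$ is special. Put $W_j=U_{\varepsilon_1}+\dots+U_{\varepsilon_j}$. Then $\delta(W_j)$ is the sum of two representatives and an initial sum of labels, so it is $3w$-narrow. Also $|W_j|\le|W_{j-1}|+2w+1$ and $|V(\Gamma)|>8w+1$. By \eqref{eq:narrow} and induction, $|W_j|\le3w$ for all $j$. Since $\delta(W_d)=\lambda(v)$, we get $W_d=\{b\}$ if $v$ is odd of colour $b$, and $W_d=\emptyset$ otherwise.

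The picture is odd, so these final sets sum to $V(\Gamma)$ over all vertices. But each $U_\varepsilon$ occurs twice in the sum, a contradiction.
\end{proof}

\subsection{A clique minor with paths of both parities}

A $K_m$-model \underline{follows $X$} if no branch set lies in a small set $A$ with $|N(A)|<m$. That $G$ has some large clique minor is the result of \cite{Weak}. We need one in the right place.

\begin{lemma}\label{lem:minor}
Some $K_s$-model follows $X$.
\end{lemma}

\begin{proof}
Since $|X|>3k$, the separations $(A,B)$ of order at most $k$ with $|X\cap V(A)|\le k$ form a tangle, and a model that it controls follows $X$. So suppose that we have the structure of Theorem~\ref{thm:structure}. Every $A\subseteq V(S)\setminus\Omega_S$ with $|N(A)\setminus Z|\le2\rho+3$ is small. Otherwise $|X\setminus A|\le k$, and the separation with first side $G-A$ and separator $N(A)\cup Z$ violates the fourth condition.

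Let $I$ be the set of colours missing from $Z\cup N(D)$, so that $|I|\ge n_0$. Let $G_0$ be induced by the vertices of $D$ with colours in $I$. As $\pi(D)=1$, the map $f$ restricts to an oddomorphism from $G_0$ to the complete graph on $I$. Label each edge of $G_0$ by its pair of colours. The labels at $v$ then sum to $\delta(f(v))$ if $v$ is odd, and to $0$ otherwise. Put $Q_0(A)=Q(A\cap D)\cap I$. By Lemmas~\ref{lem:parity} and~\ref{lem:small}, if $A$ is small then every colour in $Q_0(A)$ appears on $N(A)$.

For each $S$ and each $v\in\Omega_S$, let $x_v$ be the sum of the labels at $v$ in $S\cap G_0$, and let $A=V(S)\setminus\Omega_S$. We will draw edges and new vertices in $\Delta_S$ with two properties. The labels at each $v\in\Omega_S$ sum to $x_v$, and $Q_0(A)$ is the set of colours carried by an odd number of new odd vertices. Together with the vertices of $G_0$ in the sets $\Omega_S$, these drawings form an odd picture, contrary to Lemma~\ref{lem:picture}.

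Suppose first that $|\Omega_S|\le3$. Then $A$ is small, so all colours of $Q_0(A)$ appear on $\Omega_S$. For each $b\in I$ that appears on $\Omega_S$, add an ordinary vertex $u_b$ of colour $b$. Join it to each $v\in\Omega_S$ of colour $b$ by parallel edges labelled with the elements of $x_v$. Let $y_b\subseteq\delta(b)$ be the sum of these $x_v$, plus $\delta(b)$ if $b\in Q_0(A)$. From $\sum_vx_v=\delta(Q_0(A))$ we get $\sum_by_b=0$. So every edge $bb'\in y_b$ also lies in $y_{b'}$, and for each such edge we join $u_b$ to $u_{b'}$ with that label. Now $u_b$ is odd exactly when $b\in Q_0(A)$. With at most three boundary vertices, this can be drawn in $\Delta_S$.

Suppose next that $S$ has a path decomposition $(V_1,\dots,V_m)$ as in the third condition, and set $V_0=V_{m+1}=\emptyset$. Let $A_j$ consist of the vertices of $A$ whose last bag is $V_j$, and let $R_j=\{v_j\}\cup(V_j\cap V_{j-1})\cup(V_j\cap V_{j+1})$. The set $A_j\setminus R_j=V_j\setminus R_j$ has all its neighbours in $R_j\cup Z$, so it is small. Hence the colours of $Q_0(A_j)$ appear on $R_j$, and $|Q_0(A_j)|\le2\rho+1$. Moreover,
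\[\sum_{h\le j}\bigl(x_{v_h}+\delta(Q_0(A_h))\bigr)\]
is the label sum of the edges of $S\cap G_0$ with exactly one end in $\bigcup_{h\le j}(A_h\cup\{v_h\})$. Each such edge meets $V_j\cap V_{j+1}$. So this sum is $\rho$-narrow, and it is $0$ for $j=m$.

Put a special vertex in the middle of $\Delta_S$. For $j=1,\dots,m$ in turn, join it to $v_j$ by parallel edges labelled with the elements of $x_{v_j}$. Then, for each $b\in Q_0(A_j)$, join it to a new ordinary vertex of colour $b$ by parallel edges labelled with the elements of $\delta(b)$. Every initial sum at the special vertex is $(3\rho+2)$-narrow, as required.
\end{proof}

A model is \underline{flexible} if for any three distinct branch sets $U,W,U'$ and any $u\in U$ and $u'\in U'$, the graph $G[U\cup W\cup U']$ has $(u,u')$-paths of both parities. The next proof adapts the treatment of parity-breaking paths in \cite{GGRSV}.

\begin{lemma}\label{lem:flexible}
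Some flexible $K_r$-model follows $X$.
\end{lemma}

\begin{proof}
Start with the model of Lemma~\ref{lem:minor}. A \underline{switch} consists of two of its trees $T,T'$, their joining edge, and a path from $T$ to $T'$ internally disjoint from both, such that the unique cycle in their union is odd. Any vertex of $T$ is joined to any vertex of $T'$ by paths of both parities in the switch. So it suffices to find $r$ disjoint switches and use their vertex sets as branch sets.

Three trees whose joining edges create an odd cycle contain a switch. We may assume that there are no $r$ disjoint triples of this kind. After discarding fewer than $3r$ trees, the remaining $s'>27r$ trees and their joining edges form a bipartite graph. Extend a proper $2$-colouring of it arbitrarily to $V(G)$, and call the monochromatic edges negative. A cycle is then negative exactly when it is odd. Root each tree $T$ at a vertex $v$ such that each component of $T-v$ is incident with at most half of the joining edges at $T$.

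\begin{claim*}
There are $4r$ disjoint negative paths whose ends are roots.
\end{claim*}

\begin{claimproof}
Otherwise, by Theorem~\ref{thm:oddpaths}, a set $Z$ of fewer than $8r$ vertices meets all such paths. Take three trees that avoid $Z$, and let $L$ be the block of $G-Z$ containing the cycle they form. A component $A$ of $G-Z-V(L)$ has at most one neighbour in $L$, so one of the three trees avoids $N[A]$. As the model follows $X$, the set $V(G)\setminus N[A]$ is not small. Hence $A$ is small.

Choose three colours missing from $Z\cup N(D)$, and let $E_0$ be the set of edges of $G[D]$ between these colours. All degrees in $E_0$ are even. Each of the three colour pairs contributes an odd number of edges, so $|E_0|$ is odd. Given a component $A$ and a colour pair, some colour $a$ of the pair is missing from $N(A)$. The edges of this pair that meet $A$ are those with an end in $A\cap D\cap C_a$, and by Lemmas~\ref{lem:parity} and~\ref{lem:small} their number is even.

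So $E_0\cap E(L)$ has odd size. It is an edge-disjoint union of cycles, and thus $L$ has a negative cycle. Join two of the three roots to $L$ within their trees, and complete these paths through $L$ to a negative path. This path avoids $Z$, a contradiction.
\end{claimproof}

Choose the $4r$ paths with no internal roots and with as few edges outside the trees as possible. Suppose that they meet a tree $T$ but miss its root. Follow $T$ from the root towards the paths until first reaching a vertex $v$ of one of them. One of the two halves of that path at $v$ is negative. Replacing the other half by the route from the root saves an edge outside the trees. So the paths meet only the $8r$ trees that contain their ends.

Contract each of the other trees to a vertex, keeping parallel edges and their signs. If there are $r$ disjoint negative paths between contracted vertices, they give the switches. Otherwise a set $Y$ of fewer than $2r$ vertices meets all such paths. One of our $4r$ paths, say $P$, avoids $Y$ together with the two trees containing its ends.

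The contracted vertices outside $Y$ and their joining edges form a clique of order at least $s'-10r>s'/2$. By the choice of roots, each end of $P$ lies on a path that joins two vertices of this clique through its own tree, using joining edges. The clique and these two paths form a $2$-connected graph $J$ with no negative edge. Some negative subpath of $P$ meets $J$ only in its ends, and adding it to $J$ gives a $2$-connected multigraph with a negative cycle. This contains a negative path between contracted vertices that avoids $Y$, a contradiction.
\end{proof}

\subsection{Assembling the web}

Fix the model of Lemma~\ref{lem:flexible}. Call a vertex set \underline{big} if it contains a branch set. A big set $B$ contains every branch set that avoids $N(B)$. If also $|N(B)|<r$, then $B$ is not small, so $|X\setminus B|\le r$ by Theorem~\ref{thm:unbreakable}.

\begin{lemma}\label{lem:confine}
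Let $A$ be big, let $m\geq 1$ and $|N(A)|+2m<r$, and write $\partial B=N(B)\cap A$ for $B\subseteq A$. There is a big set $B\subseteq A$ with $|\partial B|=2m$ such that
\begin{enumerate}
\item every big set $B'\subseteq B$ has $|\partial B'|\ge2m$, and
\item $G[A\setminus B]$ has a hub with $m$ spokes that end at distinct vertices of $\partial B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:hub} with $Z=N(A)$. The hub has more than $2r$ spokes. For any big set with fewer than $r$ neighbours, all but at most $r$ spokes end in that set. In particular the hub meets $A$, and so it lies in $A$.

Let $B_0$ be a minimal big subset of $A$ with $\partial B_0=\emptyset$. For $j=1,\dots,2m$, take an unused spoke that meets $B_{j-1}$. Let $y_j$ be its first vertex in $B_{j-1}$, and let $P_j$ be its initial segment up to $y_j$. The set $B_{j-1}-y_j$ is big and has at most $j$ neighbours in $A$. Let $B_j$ be a minimal big subset of it with $|\partial B_j|\le j$. The minimality of $B_{j-1}$ gives $|\partial B_j|=j$. The set $B=B_{2m}$ has the first property and avoids every $P_j$.

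We show by induction that $G[A\setminus B_j]$ has $j$ disjoint paths from $\{y_1,\dots,y_j\}$ to $\partial B_j$. It suffices to link $\partial B_{j-1}\cup\{y_j\}$ to $\partial B_j$ by $j$ disjoint paths in the graph $J$ induced by $(B_{j-1}\cup\partial B_{j-1})\setminus B_j$. Suppose that a set $Y$ of fewer than $j$ vertices separates these sets in $J$. Add to $B_j$ all vertices reachable from $\partial B_j\setminus Y$ in $J-Y$. The result is a big subset of $B_{j-1}-y_j$ whose neighbours in $A$ all lie in $Y$. This contradicts the minimality of $B_{j-1}$, so Menger's theorem gives the paths.

Let $L_1,\dots,L_{2m}$ be the resulting paths to $\partial B$. We combine them with the $P_a$ by a stable matching, as in the proof of Pym's linkage theorem in \cite{Fleiner}. Form a bipartite multigraph with one edge between $P_a$ and $L_b$ for each vertex they share. Each $P_a$ prefers vertices that are earlier on $P_a$, and each $L_b$ prefers vertices that are later on $L_b$, with ties broken arbitrarily. The Gale--Shapley algorithm, which allows parallel edges, gives a stable matching. This matching is maximal and the vertices $y_a$ give a perfect matching, so it has at least $m$ edges.

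For each matched pair, follow $P_a$ to the chosen vertex and then continue along $L_b$. By stability, no vertex strictly after the chosen vertex of a matched $L_b$ lies on the retained part of a matched $P_{a'}$. So we obtain paths, and they meet only within their retained parts. Any $m$ of them form the required hub.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:web}]
Put $q=2t^2$ and $m_i=2q\cdot3^{t-i}$ for $1\le i\le t$. Then $\sum_{h>i}2m_h=m_i-2q$ and $\sum_h2m_h<4t^23^t$. Let $A_0=V(G)$. For $i=1,\dots,t$, apply Lemma~\ref{lem:confine} to $A_{i-1}$ and $m_i$. It gives a big set $A_i$ and a hub in $A_{i-1}\setminus A_i$. Let $c_i$ be the centre of this hub, and let $E_i$ be the set of ends of its spokes. Thus $E_i$ is contained in $Z_i=N(A_i)\cap A_{i-1}$, and $|Z_i|=2m_i$.

From now on we use only the branch sets contained in $A_t$, and we root their trees arbitrarily. A \underline{leg} is a path that starts in some $E_i$ and otherwise lies in $A_t$.

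For each $i$ there are $q$ disjoint legs from $E_i$ to roots. To see this, let $|Y|<q$, and let $B'$ be the big component of $G[A_t]-Y$. It has at least $2m_i$ neighbours in $A_{i-1}$, and they all lie in $Y\cup Z_i\cup\dots\cup Z_t$. So at most $|Y|+m_i-2q<m_i-q$ vertices of $Z_i$ have no neighbour in $B'$. Hence some vertex of $E_i\setminus Y$ has a neighbour in $B'$, and Menger's theorem applies.

For each $i$ separately, choose these $q$ legs with no internal roots and with as few edges outside the trees as possible. If they met a tree but missed its root, we could divert a leg to that root and save an edge. So they meet only $q$ branch sets. Let $\mathcal U$ be the family of branch sets that are met for no $i$. Then $|\mathcal U|\ge r-4t^23^t-tq\ge2t^2$.

Contract the members of $\mathcal U$. We claim that there are disjoint legs, $t-1$ from each $E_i$, that end at contracted vertices. If not, the max-flow min-cut theorem gives an index $i$ and a set $Y$ of fewer than $t^2$ vertices meeting every leg from $E_i$ to a contracted vertex. One of the $q$ legs chosen for $i$ avoids $Y$, together with the branch set in which it ends. That branch set is adjacent to a contracted vertex outside $Y$, a contradiction.

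Stop each of these legs at its first contracted vertex, and undo the contractions. We have extended $t-1$ spokes of the $i$th hub so that they end in sets $U_{ij}\in\mathcal U$, for $j\ne i$. All these sets are distinct, and the spokes meet $\bigcup\mathcal U$ only in their last vertices.

For each $i<j$, take a further unused set $W_{ij}\in\mathcal U$. By flexibility, we can join the two spokes through $U_{ij}\cup W_{ij}\cup U_{ji}$ to form a $(c_i,c_j)$-path of odd length. The joining part has at least two edges. Deleting a suitable one of them leaves an even path $P_{ij}$ from $c_i$ and an even path $P_{ji}$ from $c_j$. Every vertex added to the original hubs lies on just one spoke, so we have a $K_t$-web.
\end{proof}

\section{A linear bound for oddomorphisms and immersions}\label{sec:linear}

This section proves Theorem~\ref{thm:linear}. Put $r=100(t+1)$ and $n=8r$, and let $G\odd K_n$. A multigraph $F$ is \underline{immersed} in $G$ if its vertices can be mapped injectively into $G$ and its edges to edge-disjoint paths between the corresponding vertices. This relation is transitive.

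A \underline{system} is a loopless multigraph whose vertex set is partitioned into sets $T_1,\dots,T_n$ of odd size, and whose edge set is partitioned into sets $M_{ij}$, where $M_{ij}$ is a perfect matching of $T_i\cup T_j$. In the subgraph of $G$ on two colours, the vertices of odd degree are the odd vertices, and they can be paired by edge-disjoint paths, as in \cite{JMQY}. So some system is immersed in $G$. Let $F$ be one with the fewest vertices.

For a non-empty set $S\subseteq T_i$, let $L(S)$ be the set of $j\ne i$ such that some edge of $M_{ij}$ has exactly one end in $S$.

\begin{claim*}
$|L(S)|\ge n/2$.
\end{claim*}

\begin{claimproof}
Suppose not. Then we can assign to the colours $j\in L(S)$ distinct colours $j'\notin L(S)\cup\{i\}$. For each colour $h\notin L(S)\cup\{i\}$, the matching $M_{ih}$ contains a perfect matching of $S$. In particular $|S|$ is even.

For $j\in L(S)$, add to $M_{ij}$ the edges of $M_{ij'}$ inside $S$. The result has degree two on $S$ and degree one on $(T_i\setminus S)\cup T_j$, so its path components pair up the latter set. For the other colours $h\neq i$, keep the edges of $M_{ih}$ outside $S$. Together with the matchings that do not involve $i$, this immerses a system on $V(F)\setminus S$ in $F$, a contradiction.
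\end{claimproof}

Partition the sets $T_i$ into as few \underline{clusters} as possible, so that every cluster is a single vertex or induces a multigraph with $r$ edge-disjoint spanning trees. Let $c$ be the total number of clusters. By the Tutte--Nash-Williams theorem, a loopless multigraph with $v\ge2$ vertices and at least $r(v-1)$ edges has a subgraph on at least two vertices with $r$ edge-disjoint spanning trees. If such a subgraph existed after contracting the clusters in $F[T_i]$, we could merge its clusters. So fewer than $rc$ edges join distinct clusters of the same colour.

By the claim, there are at least $4rc$ pairs $(S,j)$ with $S$ a cluster and $j\in L(S)$. Edges between clusters of the same colour account for fewer than $2rc$ of them. For each remaining pair, an edge joins $S$ to $T_j$. Hence we can choose a set $E$ of exactly $rc$ edges, each joining clusters of different colours, with no two joining the same two clusters. Call the $2rc$ half-edges of $E$ \underline{terminals}.

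Mark each terminal independently with probability $4/r$. Let $Z$ consist of one fixed root in each cluster, together with all vertices that carry a marked terminal. Then $\mathbb E|Z|\le9c$.

We route the terminals to $Z$ fractionally. For each of the $r$ spanning trees of a cluster, take a closed walk from the root that traverses every edge twice. List the terminals of the cluster in the order in which the walk first reaches their vertices. A terminal \underline{fails} in this tree if it is the first of $r/2$ consecutive unmarked terminals in the list. Otherwise it sends $1/r$ units of flow along the walk until it reaches $Z$.

A traversal of an edge carries flow only from the last $r/2$ terminals listed before it. So every edge carries at most one unit. A terminal fails in a given tree with probability at most $(1-4/r)^{r/2}\le e^{-2}<0.14$. By the integrality of maximum flows, there are edge-disjoint paths inside the clusters that join all but $u$ terminals to $Z$, where $\mathbb Eu\le0.28rc$.

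Each edge of $E$ with both terminals routed extends to a path between two vertices of $Z$. These paths are edge-disjoint and join different pairs of clusters. So they immerse a simple graph on $Z$ with at least $rc-u$ edges. Since
\[\mathbb E(rc-u)\ge0.72rc\ge0.08r\cdot\mathbb E|Z|,\]
in some outcome this graph has at least $8(t+1)|Z|$ edges. It then has a subgraph of minimum degree at least $7t+7$, and Theorem~\ref{thm:GLW} completes the proof.

\section{From oddomorphisms to homomorphism counts}\label{sec:hom}

Oddomorphisms to an arbitrary graph $\Gamma$ are defined as for cliques. The colouring is a homomorphism to $\Gamma$, and the parity of a vertex is tested only against the colours adjacent to its own.

\begin{theorem}[Theorem 3.13 and Lemma 3.14, \cite{Roberson}]\label{thm:roberson}
The CFI graphs $\Gamma_0$ and $\Gamma_1$ of a connected graph $\Gamma$ are not isomorphic. Moreover, $\hom(K,\Gamma_0)\ne\hom(K,\Gamma_1)$ if and only if some homomorphism from $K$ to $\Gamma$ restricts to an oddomorphism on a subgraph of $K$.
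\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:noweb} and Corollary~\ref{cor:cfi}]
Take $n$ from Theorem~\ref{thm:web}. By Theorem~\ref{thm:roberson}, every graph that distinguishes the CFI pair of $K_n$ contains a $K_t$-web. This proves Theorem~\ref{thm:noweb} and one direction of the corollary.

Conversely, let $\Gamma$ have vertex set $\{1,\dots,t\}$. In a $K_t$-web, keep only the paths $R_{ij}$ of Lemma~\ref{lem:web} with $ij\in E(\Gamma)$. The colouring in that lemma is an oddomorphism from this subgraph to $\Gamma$. So the subgraph distinguishes $\Gamma_0$ from $\Gamma_1$.
\end{proof}

It remains to show that odd clique minors suffice in Theorem~\ref{thm:main}. We simulate contractions by interpolation. This is the contractor method of Lov\'asz and Szegedy \cite{LS}, which Neuen and Seppelt \cite{NS} applied to ordinary minors.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
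If $\M$ excludes some odd clique minor, then $=_\M$ is not isomorphism by Lemma~\ref{lem:web} and Theorem~\ref{thm:noweb}. So suppose that $\M$ has all odd clique minors, and let $G=_\M H$. Counting homomorphisms from $K_1$ shows that $G$ and $H$ have the same number $q$ of vertices, and we may assume $q\ge2$.

Every subcubic graph has a subdivision in $\M$ in which the path lengths have any prescribed parities. To find it in a large odd clique minor, reserve one tree for each vertex and three trees for each edge. In a vertex tree, link the at most three relevant joining edges to a common vertex. Route each edge through two or all three of its own trees. The two routes differ in parity, because the cycle through three trees has exactly three monochromatic edges.

Apply this to $q^2$ disjoint paths with one edge between each two of them, these edges forming a matching. Subdivide the path edges into even paths and the matching edges into odd paths. Regard each odd path as an even path followed by an edge. We obtain a graph $F\in\M$ of the following form. There are disjoint trees $S_1,\dots,S_{q^2}$, one joining edge between each two of them, and each tree edge is subdivided exactly once. Let $a_i=|V(S_i)|$.

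Use doubling to replace each subdividing vertex by $q$ copies. Fix a map $\varphi:\bigcup_iV(S_i)\to V(G)$ and a tree edge $uv$. Each copy on $uv$ may be kept, deprived of one edge, or deleted. Its factor in the number of homomorphisms extending $\varphi$ is then $|N(\varphi u)\cap N(\varphi v)|$, $\deg\varphi u$, $\deg\varphi v$ or $1$. So linear combinations of these choices produce every polynomial of degree at most $q$ in
\[d=|N(\varphi u)\mathbin{\triangle}N(\varphi v)|=\deg\varphi u+\deg\varphi v-2|N(\varphi u)\cap N(\varphi v)|.\]
One such polynomial is $\prod_{h=1}^q(1-d/h)$. It equals $1$ if $\varphi u$ and $\varphi v$ are \underline{twins}, meaning that they have the same neighbourhood, and $0$ otherwise. Similarly, by keeping or deleting a joining edge we can produce the indicator of adjacency or of non-adjacency.

Select any subfamily of the trees, and prescribe for each two of them whether their images are to be adjacent. The number of maps that send each selected $V(S_i)$ into one twin class and obey the prescription is now a linear combination of homomorphism counts from $\M$. The coefficients do not depend on the $q$-vertex target. So this number is the same for $G$ and $H$.

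Let $\bar G$ and $\bar H$ be the graphs on the twin classes of $G$ and $H$, and write $|x|$ for the size of a class $x$. We may assume that $|V(\bar G)|\ge|V(\bar H)|$. Reserve $q$ trees for each $x\in V(\bar G)$, select a non-empty set $I_x$ of them, and put $b_x=\sum_{i\in I_x}a_i$. Prescribe adjacency between $I_x$ and $I_y$ exactly when $xy\in E(\bar G)$, and non-adjacency within each $I_x$.

Since $\bar G$ has no twins, trees from different sets $I_x$ must go to different classes. There are at most $|V(\bar G)|$ classes, so each $I_x$ goes to a single class, and the assignment is an isomorphism. Therefore
\[\sum_{\sigma:\bar G\cong\bar G}\ \prod_x|\sigma(x)|^{b_x}=\sum_{\sigma:\bar G\cong\bar H}\ \prod_x|\sigma(x)|^{b_x}.\]

Choosing each $I_x$ from a chain of $q$ sets lets the exponents $b_x$ range independently over $q$ distinct values each. For any $q$ distinct exponents $b$, the matrix $(m^b)$ with $1\le m\le q$ is invertible, by Descartes' rule of signs. Hence the functions $(b_x)\mapsto\prod_xm_x^{b_x}$, where $1\le m_x\le q$, are linearly independent. The term given by the identity on the left must therefore occur on the right. So some isomorphism from $\bar G$ to $\bar H$ preserves the sizes of the classes, and $G$ and $H$ are isomorphic.
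\end{proof}

\end{document}
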